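\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Thm]{Example}
\numberwithin{equation}{section}

\def\bbz{\mathbb{Z}}
\def\bbq{\mathbb{Q}}
\def\bbr{\mathbb{R}}
\def\frakG{\mathfrak{G}}
\def\aut{\mathrm{Aut}}
\def\aff{\mathrm{Aff}}
\def\GL{\mathrm{GL}}
\def\Hom{\mathrm{Hom}}
\def\Nab{N_{\mathrm{ab}}}

\begin{document}
\title{Infra-nilmanifolds which are iterated $S^1$-bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Iterated $S^1$-bundles are known to be infra-nilmanifolds. We determine which infra-nilmanifolds occur: they are those with left-orderable fundamental group whose holonomy group is an elementary abelian $2$-group. We also find all possible holonomy actions, and the sharp bound $2^{n-c}$ for the least degree of a covering by a nilmanifold, where $n$ is the dimension and $c$ the nilpotency class. We then prove that every infra-nilmanifold $M$ satisfies $b_1(M;\bbz_2)\le n$, and that equality forces the holonomy group to be an elementary abelian $2$-group. Among all closed flat Riemannian manifolds, equality characterizes the real Bott manifolds.
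\end{abstract}

\section{Introduction}

We call a closed manifold an \emph{iterated $S^1$-bundle} if it is diffeomorphic to the top space of a tower
\[
X_n\longrightarrow X_{n-1}\longrightarrow\cdots\longrightarrow X_1\longrightarrow X_0=\{\text{a point}\}
\]
of smooth fiber bundles with fiber $S^1$. If each stage can be taken to be the projectivization of a plane bundle, we call it an \emph{iterated $\bbr P^1$-bundle}. Lee and Masuda \cite[Theorem 1.1]{LM} proved that $X_n$ is homeomorphic to an infra-nilmanifold and has a $2^{n-1}$-fold cover homeomorphic to a nilmanifold. Homeomorphism was improved to diffeomorphism by Nakayama \cite{N}, for towers given by Seifert constructions, and by Belegradek \cite{B} in general. Not every infra-nilmanifold arises in this way, as the $3$-dimensional classifications in \cite{LM,N} show. We give a necessary and sufficient condition in every dimension. The trivial group counts as an elementary abelian $2$-group.

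\begin{Thm}\label{main1}
A closed manifold is an iterated $S^1$-bundle if and only if it is diffeomorphic to an infra-nilmanifold whose fundamental group is left-orderable and whose holonomy group is an elementary abelian $2$-group.
\end{Thm}

The new part is the sufficiency; the necessity follows readily from the papers just cited. The next theorem replaces the bound $2^{n-1}$ by the complete list of holonomy actions. Its rationality assumption holds for the holonomy group of any infra-nilmanifold, see \cite[Section 1]{DD}.

\begin{Thm}\label{main2}
Let $N$ be a simply connected nilpotent Lie group of dimension $n\ge1$ and nilpotency class $c$. For a finite subgroup $F$ of $\aut(N)$ preserving a rational form of the Lie algebra of $N$, the following conditions are equivalent.
\begin{enumerate}
\item Some infra-nilmanifold modeled on $N$ with holonomy group $F$ is an iterated $S^1$-bundle.
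\item Some infra-nilmanifold modeled on $N$ with holonomy group $F$ is an iterated $\bbr P^1$-bundle.
\item $F$ is an elementary abelian $2$-group and fixes a nonzero vector of $N/[N,N]$.
\end{enumerate}
For an iterated $S^1$-bundle modeled on $N$, the least degree of a covering by a nilmanifold divides $2^{n-c}$. This value is attained for every pair $(n,c)$ with $1\le c<n$.
\end{Thm}

Lee and Masuda also showed that an iterated $S^1$-bundle has $b_1(X_n;\bbz_2)\le n$, where $\bbz_2=\bbz/2\bbz$, with equality exactly for iterated $\bbr P^1$-bundles. Their proof is an induction along the tower. Most of our work goes into the following theorem, in which no tower is given and the holonomy group is arbitrary.

\begin{Thm}\label{main3}
Every $n$-dimensional infra-nilmanifold $M$ satisfies $b_1(M;\bbz_2)\le n$. If equality holds, then its holonomy group is an elementary abelian $2$-group. Moreover, $M$ is an iterated $\bbr P^1$-bundle if and only if $b_1(M;\bbz_2)=n$ and $\pi_1(M)$ is left-orderable.
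\end{Thm}

Orderability cannot be omitted here (Example~\ref{seifert}), but it can for flat manifolds. A \emph{real Bott manifold} is an iterated $\bbr P^1$-bundle built from plane bundles that split into line bundles. It is flat, and by \cite[Theorem 1.2]{LM} there are no other flat iterated $\bbr P^1$-bundles. We show that one Betti number can replace the whole bundle structure in that theorem.

\begin{Thm}\label{main4}
A closed flat Riemannian $n$-manifold $M$ is diffeomorphic to a real Bott manifold if and only if $b_1(M;\bbz_2)=n$.
\end{Thm}

For flat manifolds with elementary abelian holonomy, the inequality in Theorem~\ref{main3} is known. Yal\c{c}\i n \cite{Y} proved that $(\bbz/p)^r$ acts freely on an $n$-torus only if $r\le n$; see \cite{JL} for free actions on solvmanifolds. Dekimpe and Penninckx \cite{DP} conjectured that every $n$-dimensional Bieberbach group is generated by $n$ elements, and proved this for elementary abelian holonomy. The conjecture is also known when the holonomy group is a $p$-group with $p$ odd \cite{ADPP}; see \cite{C} for further cases. As a by-product we settle it when the holonomy group is any $2$-group (Corollary~\ref{generators}).

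Section~\ref{s2} collects facts on infra-nilmanifolds. Theorems~\ref{main1} and~\ref{main2} are proved in Sections~\ref{s3} and~\ref{s4}. In Section~\ref{s5} we find finite subgroups of crystallographic groups that carry a large part of the first homology modulo $2$. This is the key to Theorem~\ref{main3}, which is proved in Section~\ref{s6}. Flat manifolds are treated in Section~\ref{s7}.

\section{Infra-nilmanifolds}\label{s2}

Let $N$ be a simply connected nilpotent Lie group. The group $\aff(N)=N\rtimes\aut(N)$ acts on $N$ by $(a,f)x=af(x)$. An \emph{infra-nilmanifold modeled on $N$} is a quotient $M=\pi\backslash N$, where $\pi\subset\aff(N)$ is torsion-free and $\Lambda=\pi\cap N$ is a lattice of $N$ of finite index in $\pi$. The \emph{holonomy group} $F\cong\pi/\Lambda$ is the image of $\pi$ in $\aut(N)$. Put $\Nab=N/[N,N]$. We use the following classical facts, see \cite{D,R}.
\begin{enumerate}
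\item[(N1)] $\Lambda$ contains every nilpotent normal subgroup of $\pi$.
\item[(N2)] The center of any lattice $\Gamma$ of $N$ is central in $N$, and $H_1(\Gamma;\bbr)$ is naturally isomorphic to $\Nab$.
\item[(N3)] $F$ acts faithfully on $\Nab$, and hence on $H_1(\Lambda;\bbq)$. (An automorphism of $N$ that is trivial on $\Nab$ is unipotent.)
\end{enumerate}

A group is \emph{poly-$\bbz$} if it has a finite subnormal series with infinite cyclic factors. This property passes to subgroups. A virtually polycyclic group is left-orderable if and only if it is poly-$\bbz$, see \cite[Sections 2.2 and 3.1]{KR}, and we use orderability only in this form. We write $h(G)$ for the Hirsch length of a virtually polycyclic group $G$. Thus $h(\pi)=\dim M$.

A \emph{crystallographic group} of dimension $m\ge1$ is a group $Q$ of affine transformations of $\bbr^m$ whose translations form a lattice $A$ of finite index in $Q$. Its \emph{point group} is $Q/A\subset\GL(A)$. We call $Q$ \emph{irreducible} if the point group acts irreducibly on $A\otimes\bbq$. If $m=1$, then $Q$ is infinite cyclic or is generated by two reflections.

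\begin{Lemma}\label{quotient}
Let $P$ be a normal subgroup of finite index in a finitely generated group $G$, and let $U$ be an irreducible summand of the $\bbq[G/P]$-module $H_1(P;\bbq)$. Then $G$ maps onto an irreducible crystallographic group of dimension $\dim U$ whose point group is the image of $G/P$ in $\GL(U)$.
\end{Lemma}

\begin{proof}
Let $B$ be the image and $P'$ the kernel of $P\to H_1(P;\bbq)\to U$, where the second map is an equivariant projection. Then $B$ is a lattice in $U_\bbr=U\otimes\bbr$, and $G/P'$ is an extension of $G/P$ with kernel $B$. Since $H^2(G/P;U_\bbr)=0$, the inclusion $B\to U_\bbr$ extends to a homomorphism $G/P'\to U_\bbr\rtimes G/P$ over $G/P$. The resulting group of affine transformations of $U_\bbr$ contains $B$ with finite index, and is the required quotient.
\end{proof}

For a finitely generated group $G$, let $G^2$ be the subgroup generated by all squares. It contains all commutators, and $G/G^2=H_1(G;\bbz_2)$. For a finitely generated subgroup $H$ we set
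\[
\beta(G)=\dim_{\bbz_2}G/G^2,\qquad \beta(G,H)=\dim_{\bbz_2}G/HG^2 .
\]
Then
\begin{equation}\label{subadd}
\beta(G)\le\beta(H)+\beta(G,H),
\end{equation}
with equality if and only if $H/H^2\to G/G^2$ is injective, that is, $H\cap G^2=H^2$. If $H$ has odd index, then $\beta(G,H)=0$. If $H$ is the preimage of $K$ under an epimorphism $G\to Q$, then $\beta(G,H)=\beta(Q,K)$.

\section{Iterated $S^1$-bundles}\label{s3}

We need two earlier results.

\begin{Thm}[{\cite[Theorem 2]{B}}]\label{bel}
Every iterated $S^1$-bundle is diffeomorphic to an infra-nilmanifold.
\end{Thm}

\begin{Prop}[{\cite[Proposition 3.3]{LM}}]\label{lm}
An iterated $S^1$-bundle $X$ of dimension $n$ has $b_1(X;\bbz_2)\le n$, with equality if and only if $X$ is an iterated $\bbr P^1$-bundle.
\end{Prop}

A \emph{flag} in a group $\pi$ is a series $\pi=\pi^{(0)}\supset\pi^{(1)}\supset\dots\supset\pi^{(n)}=1$ with infinite cyclic factors in which every term is normal in $\pi$. The spaces $X_i$ of a tower are aspherical, so the kernels of $\pi_1(X_n)\to\pi_1(X_i)$ form a flag. In the next two lemmas, $M=\pi\backslash N$ is an infra-nilmanifold of dimension $n$.

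\begin{Lemma}\label{flag}
The group $\pi$ has a flag if and only if it is poly-$\bbz$ and $F$ is an elementary abelian $2$-group.
\end{Lemma}

\begin{proof}
A group $\pi$ with a flag is poly-$\bbz$ and acts on each factor by $\pm1$. Hence the groups $\pi^2\cap\pi^{(i)}$ form a central series of $\pi^2$. By (N1) we get $\pi^2\subset\Lambda$, so $F^2=1$.

For the converse, let $P\ne1$ be a normal subgroup of $\pi$. It is poly-$\bbz$, so $D=\Hom(P,\bbq)$ is a nonzero finite-dimensional representation of $\pi$. Restriction embeds $D$ in $\Hom(P\cap\Lambda,\bbq)$. If $c$ is the class of $\Lambda$ and $g_1,\dots,g_c\in\Lambda$, then $(g_1-1)\cdots(g_c-1)$ annihilates the abelianization of $P\cap\Lambda$. All such products therefore annihilate $D$, and so $D^\Lambda\ne0$.

The elementary abelian $2$-group $F$ has a common eigenvector $\varphi$ in $D^\Lambda$. Then $\ker\varphi$ is normal in $\pi$. The quotient $P/\ker\varphi$ is a nonzero finitely generated subgroup of $\bbq$, hence infinite cyclic. Starting from $P=\pi$ and repeating this step $n$ times, we reach a torsion-free group of Hirsch length zero, which is trivial.
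\end{proof}

The following argument adapts the usual one for nilmanifolds, as given in \cite{B}.

\begin{Lemma}\label{tower}
If $\pi$ has a flag, then $M$ is an iterated $S^1$-bundle.
\end{Lemma}

\begin{proof}
We use induction on $n$, starting with a point. The infinite cyclic normal subgroup $Z=\pi^{(n-1)}$ lies in $\Lambda$ by (N1). It meets the center of the nilpotent group $\Lambda$ nontrivially, so no element of $\Lambda$ inverts it. Thus $Z$ is central in $\Lambda$, and in $N$ by (N2). The one-parameter subgroup $R$ containing $Z$ is central in $N$ and normalized by $\pi$. The discrete group $\Lambda\cap R$ contains $Z$ with finite index, and $\pi/Z$ is torsion-free. Hence $\Lambda\cap R=Z$.

Since $R/Z$ is compact, $\Lambda/Z$ is a lattice of $N/R$. The kernel of $\pi/Z\to\aff(N/R)$ meets $\Lambda/Z$ trivially, so it is finite and therefore trivial. Thus $M'=(\pi/Z)\backslash(N/R)$ is an infra-nilmanifold whose fundamental group has a flag. The projection $N\to N/R$ induces a submersion $M\to M'$ of closed manifolds, which is a smooth fiber bundle by Ehresmann's theorem. As $\pi/Z$ acts freely on $N/R$, its fibers are circles $R/Z$. The induction hypothesis applies to $M'$.
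\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Necessity follows from Theorem~\ref{bel} and Lemma~\ref{flag}. Sufficiency follows from Lemmas~\ref{flag} and~\ref{tower}.
\end{proof}

\begin{Example}
Neither condition in Theorem~\ref{main1} implies the other. In the notation of \cite{W}, the flat $3$-manifolds $\frakG_3,\frakG_4,\frakG_5$ are torus bundles over a circle, so their groups are poly-$\bbz$, but their holonomy groups are cyclic of orders $3,4,6$. The manifold $\frakG_6$ has holonomy group $\bbz_2^2$ and finite first homology, so its group is not poly-$\bbz$. These are the four flat $3$-manifolds absent from the lists in \cite{LM,N}.
\end{Example}

\section{Holonomy groups}\label{s4}

We first realize the groups in Theorem~\ref{main2}. The construction is modeled on the Euclidean description of real Bott manifolds in \cite{KM}.

\begin{Lemma}\label{realize}
In Theorem~\ref{main2}, condition $(3)$ implies condition $(2)$.
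\end{Lemma}

\begin{proof}
The action of $F$ on the rational form is diagonalizable and preserves the lower central series. We can therefore choose a rational basis $e_1,\dots,e_n$ of common eigenvectors, adapted to that series, with characters $\chi_i\colon F\to\{\pm1\}$ and with $\chi_1$ trivial. The span of $e_{i+1},\dots,e_n$ is an ideal; let $N_i$ be the corresponding normal subgroup of $N$.

Identify $N$ with $\bbr^n$ by $x\mapsto\exp(\sum x_ie_i)$. By the Baker--Campbell--Hausdorff formula, the product is $x+y+\Phi(x,y)$, where $\Phi$ is a rational polynomial map all of whose terms have degree at least $2$. Multiplying all $e_i$ by an integer $k$ multiplies the terms of degree $j$ by $k^{j-1}$. So we may assume that all coefficients of $\Phi$ are even integers. Then $\Delta=\bbz^n$ is an $F$-invariant discrete subgroup of $N$. It is cocompact, since $\Delta\cap N_{i-1}$ maps onto a lattice of $N_{i-1}/N_i\cong\bbr$ for each $i$. Reduction modulo $2$ is an $F$-invariant homomorphism $\Delta\to\bbz_2^n$.

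Put $F_i=\ker\chi_1\cap\dots\cap\ker\chi_i$, so that $F_1=F$ and $F_n=1$. For $i<n$ the group $F_i/F_{i+1}$ has order at most $2$; choose $f_i\in F_i$ generating it, and put $f_n=1$. Then
\[
\theta\colon\Delta\to F,\qquad \theta(x)=f_1^{x_1}\cdots f_n^{x_n},
\]
is an $F$-invariant epimorphism. Hence $(x,f)\mapsto\theta(x)f$ is a homomorphism $\Delta\rtimes F\to F$. Its kernel is
\[
\pi=\{(x,\theta(x))\mid x\in\Delta\}.
\]
This group projects onto $F$ and meets $N$ in the lattice $\ker\theta$.

Let $\pi^{(i)}$ consist of the elements of $\pi$ with $x\in N_i$. For these elements $\theta(x)$ fixes $e_1,\dots,e_i$. So $\pi^{(i)}$ is the kernel of the action of $\pi$ on $N/N_i$, and it is normal. If $x\in\Delta\cap N_{i-1}$, then $\theta(x)$ lies in $F_i$ and acts trivially on $N/N_i$. Hence $x_i$ defines an epimorphism $\pi^{(i-1)}\to\bbz$ with kernel $\pi^{(i)}$. Thus $\pi$ has a flag. In particular it is torsion-free, and $\pi\backslash N$ is an iterated $S^1$-bundle by Lemma~\ref{tower}. Finally, $(x,\theta(x))\mapsto x\bmod 2$ is an epimorphism $\pi\to\bbz_2^n$, so Proposition~\ref{lm} applies.
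\end{proof}

\begin{Example}\label{sharp}
Let $1\le c<n$. Consider the Lie algebra with basis $e_1,\dots,e_n$ whose nonzero brackets are given by $[e_1,e_i]=e_{i+1}$ for $2\le i\le c$. It has class $c$. The diagonal sign matrices that fix $e_1$ and have a common sign on $e_2,\dots,e_{c+1}$ form a group of automorphisms of order $2^{n-c}$ satisfying condition (3).
\end{Example}

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $M=\pi\backslash N$ be an iterated $S^1$-bundle with holonomy group $F$. By Lemma~\ref{flag}, $F$ is an elementary abelian $2$-group. By (N2) and the transfer, $\Nab^F\cong H_1(\pi;\bbr)$, which is nonzero because $\pi$ maps onto $\bbz$. So (1) implies (3). Lemma~\ref{realize} and the trivial implication $(2)\Rightarrow(1)$ give the equivalence.

If $\Gamma\subset\pi$ is nilpotent and of finite index, its elements act on $H_1(\Gamma\cap\Lambda;\bbr)=\Nab$ unipotently and with finite order, hence trivially. So $\Gamma\subset\Lambda$ by (N3), and the least degree of a covering of $M$ by a nilmanifold is $|F|$. Put $d=\dim\Nab$; then $d\le n-c+1$. The action of $F$ on $\Nab$ is faithful and diagonalizable and has a trivial summand. Hence $|F|$ divides $2^{d-1}$, which divides $2^{n-c}$. Example~\ref{sharp} and Lemma~\ref{realize} show that this value is attained.
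\end{proof}

\section{Crystallographic groups}\label{s5}

In this section we look for finite subgroups $K$ of an irreducible crystallographic group $Q$ with $\beta(Q,K)$ small. The first lemma is classical.

\begin{Lemma}\label{mink}
Let $A$ be a free abelian group of finite rank, and let $E\subset\GL(A)$ be a finite group acting trivially on $A/2A$. Then $A$ is the direct sum of the eigenlattices $A_\chi$ of the characters $\chi\colon E\to\{\pm1\}$.
\end{Lemma}

\begin{proof}
For $g\in E$ we have $g^2\equiv1\pmod4$. By Minkowski's lemma, an integral matrix of finite order that is congruent to $1$ modulo $4$ is the identity. So $g^2=1$ and $E$ is abelian. The maps $(1\pm g)/2$ are commuting idempotents of $A$, and they give the decomposition.
\end{proof}

\begin{Prop}\label{key}
Let $Q$ be an irreducible crystallographic group of dimension $m$ whose point group $F$ is a $2$-group. Then $Q$ has a finite subgroup $K$ with $\beta(Q,K)\le m$. If $m\ge2$, then $K$ can be chosen with $\beta(Q,K)\le m-1$.
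\end{Prop}

\begin{proof}
If $m=1$, then $Q$ is generated by a subgroup of order at most $2$ and one more element. Let $m\ge2$. Let $A$ be the translation lattice, and write $t_a$ for the translation by $a$.

An elementary abelian $2$-group is diagonalizable over $\bbq$, so $F^2\ne1$. Being normal in a $2$-group, $F^2$ contains a central involution of $F$, which is $-1$ by irreducibility. Since $Q^2$ maps onto $F^2$, we may choose the origin so that $\iota\colon x\mapsto-x$ belongs to $Q^2$. The elements of $Q$ with linear part $-1$ are then the point reflections
\[
\iota_p=t_{2p}\iota\colon x\mapsto 2p-x\qquad(p\in\tfrac12A).
\]
We have $g\iota_pg^{-1}=\iota_{gp}$ for $g\in Q$. So $Q$ preserves $\frac12A$, and $F=Q/A$ acts by affine maps on the set $\Omega=\frac12A/A$ of $2^m$ elements.

Put $A_0=A\cap Q^2$. It contains $2A$; let $[A:A_0]=2^r$. The translation by $2(gp-p)$ is the commutator $g\iota_pg^{-1}\iota_p^{-1}$, so $gp-p\in\frac12A_0$. Hence every orbit in $\Omega$ has at most $[A_0:2A]=2^{m-r}$ elements. Let $K_p$ be the stabilizer of $p\in\frac12A$ in $Q$. It is finite, and the stabilizer of the class of $p$ in $\Omega$ is $AK_p$. We obtain
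\begin{equation}\label{count}
\begin{split}
2^{\beta(Q,K_p)}&=[Q:AK_pQ^2]\,[A:A\cap K_pQ^2],\\
[Q:AK_pQ^2]&\le[Q:AK_p]\le2^{m-r}.
\end{split}
\end{equation}

\emph{The case $r>0$.} Choose $p$ with $2p\notin A_0$. Since $t_{2p}=\iota_p\iota\in K_pQ^2$, the group $A\cap K_pQ^2$ is strictly larger than $A_0$. Its index in $A$ is at most $2^{r-1}$, and \eqref{count} gives $\beta(Q,K_p)\le m-1$.

\emph{The case $r=0$.} Suppose that $\beta(Q,K_0)\ge m$. Then both inequalities in \eqref{count} are equalities for $p=0$. Thus $F$ is transitive on $\Omega$, and the stabilizer $E\subset F$ of $0\in\Omega$ contains $F^2$. In particular $E$ is normal, so
\begin{equation}\label{stab}
\text{$E$ is the stabilizer in $F$ of every point of $\Omega$.}
\end{equation}
The linear part of the action on $\Omega$ is the action on $A/2A$. Lemma~\ref{mink} therefore applies to $E$ and gives $A=\bigoplus A_\chi$. The elementary abelian group $F/E$ permutes the nonzero summands, transitively by irreducibility.

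Assume that there are at least two nonzero summands. Some $g\in F$ moves one of them. It then moves all of them, because $F/E$ is abelian and transitive. As $g^2\in E$, we can write $A=B\oplus B'$ with $B$ and $B'$ interchanged by $g$. On $\Omega=(\frac12B/B)\times(\frac12B'/B')$, the element $g$ acts in the form
\[
(u,u')\longmapsto(\phi(u'),\psi(u)).
\]
Since $g^2$ acts trivially, $\phi\psi$ is the identity, and $g$ fixes $(u,\psi(u))$. By \eqref{stab} we get $g\in E$, although $E$ preserves each summand. This is impossible.

So there is just one summand, and $F^2\subset E\subset\{\pm1\}$. Since $F^2\ne1$, some $g\in F$ satisfies $g^2=-1$. A lift $\tilde g\in Q$ has $\tilde g^2=\iota_p$ for some $p\in\frac12A$. It commutes with $\iota_p$ and hence fixes $p$. By \eqref{stab} we get $g\in E\subset\{\pm1\}$, contradicting $g^2=-1$. Therefore $\beta(Q,K_0)\le m-1$.
\end{proof}

The next lemma will exclude holonomy elements of odd order.

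\begin{Lemma}\label{odd}
Let $Q$ be an irreducible crystallographic group with point group $F$. If $F^2$ is nontrivial and of odd order, then $\beta(Q,K)=0$ for some finite subgroup $K$.
\end{Lemma}

\begin{proof}
Let $A$ be the translation lattice and put $O=F^2$. Irreducibility gives $A^O=0$, so $\sum_{g\in O}ga=0$ for all $a\in A$. The terms of this sum are conjugate in $Q$, and their number is odd. Passing to $Q/Q^2$, we find $A\subset Q^2$.

We have $H^0(O;A)=0$, and $|O|$ annihilates $H^j(O;A)$ for $j>0$. By the Lyndon--Hochschild--Serre spectral sequence, $H^2(F;A)$ is annihilated by an odd integer. The extension class of $Q$ therefore restricts to zero on a Sylow $2$-subgroup $S$ of $F$. So $S$ lifts to a finite subgroup $K$ of $Q$. From $F=SF^2$ we get $Q=AKQ^2=KQ^2$.
\end{proof}

\section{Iterated $\bbr P^1$-bundles}\label{s6}

The inequality in Theorem~\ref{main3} holds for a larger class of groups.

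\begin{Thm}\label{ineq}
Every torsion-free virtually polycyclic group $G$ satisfies $\beta(G)\le h(G)$.
\end{Thm}

\begin{proof}
We use induction on $n=h(G)$. If $n=0$, then $G$ is trivial. Otherwise $G$ has a nontrivial poly-$\bbz$ normal subgroup $P$ of finite index, and $H_1(P;\bbq)\ne0$. Let $G'$ be the preimage of a Sylow $2$-subgroup of $G/P$. By Lemma~\ref{quotient}, $G'$ maps onto an irreducible crystallographic group $Q$, of some dimension $m\ge1$, whose point group is a $2$-group. Take $K\subset Q$ as in Proposition~\ref{key}, and let $H\subset G'$ be its preimage. Then $h(H)=n-m$. Since $G'$ has odd index, \eqref{subadd} and the induction hypothesis give
\[
\beta(G)\le\beta(G')\le\beta(H)+\beta(Q,K)\le(n-m)+m.\qedhere
\]
\end{proof}

Suppose that such a group $G$ maps onto a crystallographic group $Q$ of dimension $m$, and let $K\subset Q$ be any finite subgroup. Applying Theorem~\ref{ineq} to the preimage of $K$, we obtain
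\begin{equation}\label{defect}
\beta(G)\le h(G)-m+\beta(Q,K).
\end{equation}

\begin{Lemma}\label{equal}
If an $n$-dimensional infra-nilmanifold $\pi\backslash N$ has $\beta(\pi)=n$, then its holonomy group $F$ is an elementary abelian $2$-group.
\end{Lemma}

\begin{proof}
Let $S$ be a Sylow $2$-subgroup of $F$ and let $G\subset\pi$ be its preimage. Then $n=\beta(\pi)\le\beta(G)\le n$. So $\beta(G)=n$, and the equality case of \eqref{subadd} gives $G\cap\pi^2=G^2$.

Put $W=H_1(\Lambda;\bbq)$. If the $S$-module $W$ had an irreducible summand of dimension at least $2$, then Lemma~\ref{quotient}, Proposition~\ref{key} and \eqref{defect} would give $\beta(G)<n$. Thus $S$ is diagonalizable on $W$, and it is elementary abelian by (N3). It follows that $G\cap\pi^2=G^2\subset\Lambda$. Every element of $S\cap F^2$ lifts to $G\cap\pi^2$, so $S\cap F^2=1$. As $F^2$ is normal in $F$, it has odd order.

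If $F^2\ne1$, then by (N3) it acts nontrivially on some irreducible summand of the $F$-module $W$. Lemma~\ref{odd} applies to the corresponding crystallographic quotient of $\pi$, and \eqref{defect} gives $\beta(\pi)<n$. Hence $F^2=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
The first two assertions follow from Theorem~\ref{ineq} and Lemma~\ref{equal}. If $b_1(M;\bbz_2)=n$ and $\pi_1(M)$ is left-orderable, then $M$ is an iterated $S^1$-bundle by Lemma~\ref{equal} and Theorem~\ref{main1}. It is then an iterated $\bbr P^1$-bundle by Proposition~\ref{lm}. The converse follows from Theorem~\ref{main1} and Proposition~\ref{lm}.
\end{proof}

\begin{Example}\label{seifert}
Let $M$ be the Seifert $3$-manifold over the sphere with four cone points of order $2$ whose standard presentation is
\[
\pi_1(M)=\langle q_1,q_2,q_3,q_4,z\mid z\text{ central},\ q_i^2=z,\ q_1q_2q_3q_4=1\rangle .
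\]
The base orbifold is Euclidean and the Euler number is $\pm2$. So $M$ is an infra-nilmanifold modeled on the Heisenberg group \cite{Sc}. The presentation shows that $b_1(M;\bbz_2)=3$ and $b_1(M;\bbq)=0$. Hence $M$ is not an iterated $S^1$-bundle.
\end{Example}

The fundamental group of an $n$-dimensional iterated $S^1$-bundle is generated by $n$ elements. Proposition~\ref{key} extends this to all infra-nilmanifolds whose holonomy group is a $2$-group.

\begin{Cor}\label{generators}
Let $G$ be a finitely generated torsion-free group with a nilpotent normal subgroup whose index is a power of $2$. Then $G$ is generated by $h(G)$ elements.
\end{Cor}

\begin{proof}
The hypothesis passes to subgroups, and we use induction on $h(G)$. If $G\ne1$, then Lemma~\ref{quotient} gives an irreducible crystallographic quotient $Q$, of dimension $m$, whose point group $F$ is a $2$-group. It suffices to generate $Q$ by a finite subgroup $K$ and $m$ more elements, since the preimage of $K$ is generated by $h(G)-m$ elements. This is clear for $m=1$.

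Let $m\ge2$ and let $A$ be the translation lattice. By Proposition~\ref{key}, a finite subgroup $K$ and $m-1$ more elements generate a subgroup $Q'$ with $Q'Q^2=Q$. By Burnside's basis theorem, $Q'$ maps onto the finite $2$-group $Q/2A$. So $A'=Q'\cap A$ is an $F$-submodule with $A=A'+2A$, and it has finite odd index in $A$.

Let $C$ be a nonzero cyclic $\bbz F$-submodule of $A$. It has finite index by irreducibility. For an odd prime $\ell$, the modules $A/\ell A$ and $C/\ell C$ are semisimple. They have the same composition factors, being reductions of lattices in the same rational representation \cite[Section 15.2]{Se}. Hence $A/\ell A$ is a cyclic module. By the Chinese remainder theorem, some $a\in A$ generates the module $A/\ell A$ for every prime $\ell$ dividing $[A:A']$. Then $A=A'+\bbz Fa$, and $Q$ is generated by $Q'$ and $a$.
\end{proof}

\section{Flat Riemannian manifolds}\label{s7}

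By \cite[Lemma 3.1]{KM}, the real Bott manifolds are, up to diffeomorphism, the quotients of $\bbr^n$ by the groups generated by motions
\begin{equation}\label{bott}
s_i(x)=(x_1,\dots,x_{i-1},\,x_i+\tfrac12,\,\epsilon_{i,i+1}x_{i+1},\dots,\epsilon_{i,n}x_n)\qquad(1\le i\le n)
\end{equation}
with arbitrary signs $\epsilon_{i,j}$. They satisfy $b_1(M;\bbz_2)=n$ by Proposition~\ref{lm}. So Theorem~\ref{main4} reduces to the following statement on Bieberbach groups, that is, torsion-free crystallographic groups.

\begin{Thm}\label{flat}
Let $\pi$ be an $n$-dimensional Bieberbach group with $\beta(\pi)=n$. In suitable affine coordinates, $\pi$ is generated by motions of the form \eqref{bott}.
\end{Thm}

Let $\pi$ be as in the theorem. By Lemma~\ref{equal}, its holonomy group $F$ is an elementary abelian $2$-group. Hence $L=\pi^2$ is a lattice of translations.

By a \emph{coordinate} we mean an epimorphism $\lambda\colon L\to\bbz$ which is a common eigenvector of $F$. Its \emph{character} $\chi\colon\pi\to\bbz_2$ is defined by $\lambda(gvg^{-1})=(-1)^{\chi(g)}\lambda(v)$. Characters of eigenvectors in $L\otimes\bbq$ are written in the same way. Through the linear extension $\lambda\colon\bbr^n\to\bbr$, the group $\pi$ acts on $\bbr$ as a one-dimensional crystallographic group $Q_\lambda$. The subgroup $Q_\lambda^2$ is the image $\bbz$ of $L$, and it is also twice the translation lattice of $Q_\lambda$. So that lattice is $\frac12\bbz$. After moving the origin of $\bbr$ to the center of a reflection, if there is one, each $g\in\pi$ acts by
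\begin{equation}\label{line}
y\longmapsto(-1)^{\chi(g)}y+\tfrac12k(g),\qquad k(g)\in\bbz .
\end{equation}

\begin{Lemma}\label{congruent}
Two coordinates that are congruent modulo $2$ have the same character.
\end{Lemma}

\begin{proof}
By \eqref{line}, $\lambda(g^2)$ is odd exactly when $\chi(g)=0$ and $k(g)$ is odd. These elements $g$ form the complement of a subgroup of index $2$ in $\ker\chi$, so they generate $\ker\chi$. Thus $\lambda$ modulo $2$ determines $\ker\chi$, and hence $\chi$.
\end{proof}

\begin{Lemma}\label{diagonal}
The lattice $L$ has a basis of common eigenvectors of $F$.
\end{Lemma}

\begin{proof}
We use induction on $n$. The assertion is clear if $F=1$, which covers $n=1$. Otherwise there is a coordinate $\lambda$ with character $\chi\ne0$. Put $L'=\ker\lambda\subset L$.

The group $Q_\lambda$ is generated by two subgroups of order $2$. Let $H\subset\pi$ be the preimage of either one. It acts freely on an affine hyperplane and contains $H\cap L=L'$ with finite index, so it is a Bieberbach group of dimension $n-1$. We have $\beta(\pi,H)\le1$, and $\beta(H)\le n-1$ by Theorem~\ref{ineq}. Equality must therefore hold in \eqref{subadd}, which gives $\beta(H)=n-1$ and $H^2=H\cap L=L'$. By induction, $H$ acts diagonally in some basis of $L'$, hence trivially on $L'/2L'$. The two choices of $H$ generate $\pi$, so $\pi$ acts trivially on $L'/2L'$. By Lemma~\ref{mink}, $L'$ has a basis $e_2,\dots,e_n$ of common eigenvectors of $F$. Let $\chi_2,\dots,\chi_n$ be their characters.

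Choose $v\in L$ with $\lambda(v)=1$, and let $e_1$ be its component in the $\chi$-eigenspace of $L\otimes\bbq$. Since $\lambda$ vanishes on the other eigenspaces,
\[
v=e_1+\sum_{i\ge2,\ \chi_i\ne\chi}r_ie_i\qquad(r_i\in\bbq).
\]
Fix an index $i$ in this sum, and choose $g$ with $\chi_i(g)\ne\chi(g)$. The vector $gvg^{-1}-(-1)^{\chi(g)}v$ lies in $L'$, and its $e_i$-coefficient is $\pm2r_i$. So $2r_i\in\bbz$.

Suppose that $2r_i$ is odd, and let $e_1^*,\dots,e_n^*$ be the basis dual to $e_1,\dots,e_n$. The form $2e_i^*$ maps $L'$ onto $2\bbz$ and is odd on $v$. It is therefore a coordinate congruent to $\lambda$ modulo $2$. Its character is $\chi_i\ne\chi$, contrary to Lemma~\ref{congruent}. Hence all $r_i$ are integers, and $e_1,\dots,e_n$ is a basis of $L$.
\end{proof}

The last step is the triangularization argument familiar from small covers of cubes, see \cite{MP} and, for the language of digraphs, \cite{CMO}.

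\begin{proof}[Proof of Theorem~\ref{flat}]
Use the basis of Lemma~\ref{diagonal} to identify $L$ with $\bbz^n$. The dual basis consists of coordinates, so we may choose the origin such that \eqref{line} holds in each of them. The group $V=\pi/L\cong\bbz_2^n$ acts freely on $\bbr^n/\bbz^n$, and $v\in V$ acts on the $j$th circle by
\[
x_j\longmapsto(-1)^{\chi_j(v)}x_j+\tfrac12\alpha_j(v),
\]
where $\chi_j,\alpha_j\colon V\to\bbz_2$ are homomorphisms. This map has a fixed point if $\alpha_j(v)=0$ or $\chi_j(v)=1$. By freeness, the $\alpha_j$ have no common zero other than $0$. So they form a basis of the dual space of $V$. Let $v_1,\dots,v_n\in V$ be the dual basis.

Draw an edge $i\to j$ whenever $\chi_j(v_i)=1$, allowing loops. Suppose that this digraph has a directed cycle, and let $C$ be the vertex set of a shortest one. Each $j\in C$ receives exactly one edge from $C$, since a further edge would produce a shorter cycle. Then $v=\sum_{i\in C}v_i\ne0$ satisfies $\chi_j(v)=1$ for $j\in C$ and $\alpha_j(v)=0$ for $j\notin C$. It has a fixed point on the torus, a contradiction.

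We may thus renumber so that $\chi_j(v_i)=0$ for $j\le i$. Then $v_i$ has a lift $s_i\in\pi$ of the form \eqref{bott}. The squares $s_i^2$ generate $L$, so $s_1,\dots,s_n$ generate $\pi$.
\end{proof}

Kamishima and Masuda \cite[Theorem 1.1]{KM} proved that real Bott manifolds with isomorphic graded $\bbz_2$-cohomology rings are diffeomorphic. By Theorem~\ref{main4}, this rigidity holds among all flat manifolds.

\begin{Cor}
If a closed flat Riemannian manifold has the same graded $\bbz_2$-cohomology ring as a real Bott manifold, then the two manifolds are diffeomorphic.\qed
\end{Cor}

\end{document}
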